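\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\GG{\mathrm{G}}
\def\SU{\mathrm{SU}}
\def\d{\mathrm{d}}
\def\R{\mathbb{R}}
\def\vol{\mathrm{vol}}
\def\Lie{\mathcal{L}}

\begin{document}

\title{Closed G\textsubscript{2}-structures on SU(2)-bundles and positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that closed $\GG_2$-structures with a free $\SU(2)$ symmetry are subject to the obstructions of 3-dimensional scalar curvature geometry. A principal $\SU(2)$-bundle over a closed 4-manifold carries an invariant locally conformally closed $\GG_2$-structure if and only if it is trivial and its base is a spin mapping torus of a 3-manifold of positive scalar curvature. As a consequence we determine the links of all closed $\GG_2$ cones with a free $\SU(2)$ symmetry. We also use the positive mass theorem to give boundary data which extend formally, but admit no invariant closed $\GG_2$ filling of any topology on which the action is free. The obstructions all come from one inequality, valid on every hypersurface of the base transverse to a canonical flow.
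\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Closed \texorpdfstring{G\textsubscript{2}}{G2}-structures}
A $\GG_2$-structure on a 7-manifold is a positive 3-form $\varphi$, and it is \emph{closed} if $\d\varphi=0$. Closed $\GG_2$-structures are the initial data for Bryant's Laplacian flow \cite{Bryant}, so one would like to know where they exist. Coclosed $\GG_2$-structures obey an h-principle \cite{CN}, but the closed condition is far less well understood. It is not known whether $S^7$ carries a closed $\GG_2$-structure (see \cite{FF}), and Donaldson \cite[\S3.1]{Donaldson} has asked which boundary data extend to one. Since positivity is an open condition, there is no elliptic equation at hand from which to extract obstructions.

\subsection{SU(2)-bundles}
Kennon and Lotay \cite{KL} studied flows of coclosed $\GG_2$-structures on 3-Sasakian 7-manifolds, using the $\SU(2)$-action whose quotient is 4-dimensional, and they raised the question of how restrictive the closed condition is by comparison. We examine this question for arbitrary invariant structures on principal $\SU(2)$-bundles over 4-manifolds. No ansatz is imposed, so the structures depend on arbitrary functions of four variables.

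On a compact total space there are no invariant closed $\GG_2$-structures, by an observation of Podest\`a and Raffero \cite{PR}. The questions which remain concern cones, their compact analogues, and manifolds with boundary.

\subsection{Cones and locally conformally closed structures}
A \emph{closed $\GG_2$ cone} with link $L^6$ is a closed $\GG_2$-structure on $(0,\infty)\times L$ which is homogeneous of degree 3 under dilations. Such cones model conical singularities of closed $\GG_2$-structures, and the ends of asymptotically conical Laplacian solitons (cf.~\cite{HN}).

A $\GG_2$-structure is \emph{locally conformally closed} if
\begin{equation}\label{eq:lcc}
\d_\theta\varphi:=\d\varphi+\theta\wedge\varphi=0
\end{equation}
for a closed 1-form $\theta$, the \emph{Lee form}. Every closed $\GG_2$ cone gives such a structure on $S^1\times L$. Compact locally conformally \emph{parallel} $\GG_2$-manifolds with non-exact Lee form are mapping tori of nearly K\"ahler manifolds \cite{IPP}. For locally conformally closed structures, mapping torus constructions, and fibration theorems under additional assumptions on the Lee form, are given in \cite{FFR}; see also \cite{BR}.

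\subsection{Main results}
Recall that a closed orientable 3-manifold has a metric of positive scalar curvature exactly when it is a connected sum of spherical space forms and copies of $S^1\times S^2$, by the work of Gromov--Lawson, Schoen--Yau and Perelman (see \cite{GL,MT}). Our principal result is a classification, with no assumption on the Lee form.

\begin{theorem}\label{thm:lcc}
Let $M\to N$ be a principal $\SU(2)$-bundle over a closed connected $4$-manifold. Then $M$ admits an invariant locally conformally closed $\GG_2$-structure if and only if the bundle is trivial, $N$ is spin, and $N$ fibres over $S^1$ with fibre a connected sum of spherical space forms and copies of $S^1\times S^2$.
\end{theorem}

For example, $T^4\times\SU(2)$ has no such structure, although its base is spin and fibres over the circle. The same holds for every mapping torus of a hyperbolic 3-manifold. For cones we obtain the following.

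\begin{theorem}\label{thm:cone}
Let $\SU(2)$ act freely on a closed connected $6$-manifold $L$, so that $L\cong Y\times\SU(2)$ with $Y=L/\SU(2)$. There is an invariant closed $\GG_2$ cone with link $L$ if and only if $Y$ is orientable and admits a metric of positive scalar curvature.
\end{theorem}

Our last result concerns Donaldson's extension problem. Write the flat structure on $\R^3\times\R^4$ as $\varphi_0=\d y_{123}-\sum_i\d y_i\wedge\omega_i$, where the $\omega_i$ are the standard hyperk\"ahler forms. Let $\SU(2)$ act linearly on $\R^4$ preserving the $\omega_i$, let $r$ be the radius in $\R^4$, and let $\sigma$ be the solid angle 2-form on $\R^3\setminus\{0\}$. Choose a smooth function $\xi$ with compact support in $(1,5)$ such that
\begin{equation}\label{eq:xi}
|\xi'|<2\qquad\text{and}\qquad \tfrac13+\xi(r)\leq(r-3)^2\quad\text{for all } r.
\end{equation}
(The second condition holds if $\xi\leq0$ and $\xi=-\frac13$ on $[2.4,3.6]$.) Near the boundary of $X=\{|y|\leq1,\ 1\leq r\leq5\}$ put
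\[
\varphi_\xi=\varphi_0+\d\big(\xi(r)\sigma\big).
\]

\begin{theorem}\label{thm:boundary}
The form $\varphi_\xi$ is a closed $\GG_2$-structure near $\partial X$. It extends over $X$ as an invariant closed $3$-form, and also as an invariant $\GG_2$-structure. However, no compact $7$-manifold with a free $\SU(2)$-action and an invariant closed $\GG_2$-structure is equivariantly isomorphic, near its boundary, to a neighbourhood of $\partial X$ in $X$ with the form $\varphi_\xi$.
\end{theorem}

All three theorems use the symmetry in an essential way. They do not settle the existence or extension problems for closed $\GG_2$-structures without symmetry.

Invariant 3-forms have been related to 3-dimensional Riemannian geometry before. Herfray, Krasnov and Scarinci \cite{HKS} derived 3-dimensional gravity from invariant 3-forms on $\SU(2)$-bundles over 3-manifolds, and Chihara \cite{Chihara} described a class of $\mathrm{SO}(3)$-invariant torsion-free $\GG_2$-structures by equations of ADM type. Our description of invariant forms by a frame and a connection is of the same kind, and our examples generalise the cone of Bryant and Salamon \cite{BS} over $S^3\times S^3$. The new point is that positivity alone, with no field equation, gives a scalar curvature inequality on a whole family of hypersurfaces. We may then impose an elliptic equation on the hypersurface instead of on $\varphi$.

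\subsection{Summary}
In \S\ref{sec:bundles} we attach an expanding flow on the base to an invariant closed $\GG_2$-structure and prove the inequality. We construct the examples in \S\ref{sec:examples}. The obstructions in Theorems \ref{thm:lcc} and \ref{thm:cone} are proved in \S\ref{sec:lcc}, and Theorem \ref{thm:boundary} in \S\ref{sec:boundary}.

\section{Closed \texorpdfstring{$\GG_2$}{G2}-structures on \texorpdfstring{$\SU(2)$}{SU(2)}-bundles}\label{sec:bundles}

Let $\pi:M^7\to N^4$ be a principal $\SU(2)$-bundle. Fix a basis of $\mathfrak{su}(2)$ with $[T_i,T_j]=2T_k$ and let $E_i$ be the corresponding vector fields on $M$. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, sums run over $i$, and we identify forms on $N$ with their pullbacks.

\subsection{A normal form}
A connection $\eta=\sum\eta_i\otimes T_i$ has curvature $F_i=\d\eta_i+2\eta_j\wedge\eta_k$. A horizontal equivariant 1-form $a=\sum a_i\otimes T_i$ has covariant derivative $Da_i=\d a_i+2\eta_j\wedge a_k-2\eta_k\wedge a_j$. Writing $a\cdot\eta=\sum a_i\wedge\eta_i$, we find that
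\begin{equation}\label{eq:daeta}
\tfrac12\d(a\cdot\eta)=-\tfrac12a\cdot F+\tfrac12Da\cdot\eta-\sum a_i\wedge\eta_j\wedge\eta_k.
\end{equation}

Let $\varphi$ be an invariant closed $\GG_2$-structure. The function $\varphi(E_1,E_2,E_3)$ is locally constant, being a fixed multiple of the integral of $\varphi$ over an orbit. \emph{In this section we assume that it is zero.} This will be automatic in our applications.

\begin{lemma}\label{lem:normal}
The $1$-forms $a_i=-\varphi(E_j,E_k,\cdot)$ define a horizontal equivariant form $a$. For any connection $\eta$ there is a closed $3$-form $\nu$ on $N$ such that
\begin{equation}\label{eq:normal}
\varphi=\nu+\tfrac12\d(a\cdot\eta).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from invariance and $\varphi(E_1,E_2,E_3)=0$. By \eqref{eq:daeta}, the closed invariant form $\varphi-\frac12\d(a\cdot\eta)$ equals $\nu+b\cdot\eta$ with $\nu$ and $b$ horizontal. The part of its derivative which is quadratic in $\eta$ is $2\sum b_i\wedge\eta_j\wedge\eta_k$, so $b=0$.
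\end{proof}

\subsection{The expanding flow}
The group $\GG_2$ acts transitively on orthonormal triples on which its 3-form vanishes \cite{HL}. Every orbit contains a point where the $E_i$ are orthogonal, say with lengths $\ell_i$. At such a point there is therefore an orthonormal coframe $v_1,v_2,v_3,n,o_1,o_2,o_3$, with $v_i$ and $n$ horizontal, such that
\begin{equation}\label{eq:frame}
\varphi=v_1\wedge v_2\wedge v_3-\sum v_i\wedge(n\wedge o_i+o_j\wedge o_k),\qquad o_i=\ell_i\eta_i.
\end{equation}
Here $\eta$ is the \emph{orthogonal connection}, whose horizontal spaces are perpendicular to the orbits. The horizontal part $\mu=v_1\wedge v_2\wedge v_3$ of $\varphi$ is a 3-form on $N$. Comparing \eqref{eq:frame} with \eqref{eq:daeta} and \eqref{eq:normal} gives
\begin{equation}\label{eq:compare}
a_i=\ell_j\ell_kv_i,\qquad Da_i=2\ell_i\,n\wedge v_i.
\end{equation}
Thus $a$ has rank 3, and the symmetric tensor
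\[
g=a_1^2+a_2^2+a_3^2
\]
on $N$ is a metric on $TN/\ker a$. Let $Z$ be the unit vector dual to $n$, which spans $\ker a$.

\begin{lemma}\label{lem:expand}
The vector field $Z$ is globally defined on $N$, and $\Lie_Zg$ is positive definite on $TN/\R Z$.
\end{lemma}

\begin{proof}
By \eqref{eq:compare}, $\Lie_Zg=2\sum a_i\,(Z\lrcorner Da_i)=4\ell_1\ell_2\ell_3\sum v_i^2$. This positivity distinguishes $Z$ from the other unit vector in $\ker a$.
\end{proof}

In particular $N$ is oriented by $n\wedge\mu$. Since $g(Z,\cdot)=0$, the positivity in Lemma \ref{lem:expand} persists if $Z$ is multiplied by a positive function.

\subsection{Slices and scalar curvature}

\begin{definition}
A \emph{slice} is a hypersurface $\Sigma\subset N$ transverse to $Z$, oriented by $\mu$. We write $R_\Sigma$ and $\vol_\Sigma$ for the scalar curvature and volume form of the metric $g|_\Sigma$. The \emph{slope} $p$ of $\Sigma$ is defined by $n|_\Sigma=\sum p_iv_i$.
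\end{definition}

The form $a$ identifies $\pi^{-1}(\Sigma)$ with a spin frame bundle of $\Sigma$. The Levi-Civita connection $\eta^\Sigma$ is the unique connection there with $Da=0$. Its curvature $F^\Sigma$ is related to the Riemannian curvature forms by $\Omega_{ij}=-2F^\Sigma_k$, which gives the familiar Palatini formula
\begin{equation}\label{eq:palatini}
a\cdot F^\Sigma=-\tfrac14R_\Sigma\vol_\Sigma.
\end{equation}

The positivity of the right-hand side of the next identity is the inequality behind all of our obstructions.

\begin{proposition}\label{prop:identity}
Let $\eta$ be any connection, let $\nu$ be given by \eqref{eq:normal}, and put $\Pi_\Sigma=\frac12a\cdot(\eta-\eta^\Sigma)$. On every slice,
\begin{equation}\label{eq:identity}
\tfrac18R_\Sigma\vol_\Sigma+\nu+\d\Pi_\Sigma=(1+|p|^2)\,\mu.
\end{equation}
If $\eta$ is the orthogonal connection, then
\begin{equation}\label{eq:Pi}
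\Pi_\Sigma=\frac12\sum\ell_i\Big(\frac{\ell_j}{\ell_k}+\frac{\ell_k}{\ell_j}\Big)p_i\,v_j\wedge v_k.
\end{equation}
\end{proposition}

\begin{proof}
We compute the restriction of $\varphi$ to $\pi^{-1}(\Sigma)$ in two ways. Applying \eqref{eq:daeta} to $\eta^\Sigma$ and using \eqref{eq:palatini},
\begin{equation}\label{eq:first}
\varphi=\nu+\d\Pi_\Sigma+\tfrac18R_\Sigma\vol_\Sigma-\sum a_i\wedge\eta_j^\Sigma\wedge\eta_k^\Sigma.
\end{equation}
On the other hand, the 1-forms $w_i=p_jv_k-p_kv_j$ satisfy
\[
v_j\wedge w_k-v_k\wedge w_j=v_i\wedge n,\qquad\sum v_i\wedge w_j\wedge w_k=|p|^2\mu
\]
on $\Sigma$. Completing the square in \eqref{eq:frame} therefore gives
\begin{equation}\label{eq:second}
\varphi=(1+|p|^2)\mu-\sum a_i\wedge\eta'_j\wedge\eta'_k,\qquad\eta'_i=\ell_i^{-1}(o_i+w_i).
\end{equation}
The forms $\alpha_i=\eta_i^\Sigma-\eta_i'$ are horizontal. Comparing the terms linear in $\eta'$ in \eqref{eq:first} and \eqref{eq:second} yields $a_j\wedge\alpha_k=a_k\wedge\alpha_j$. This forces $\alpha=0$, as in the uniqueness of the Levi-Civita connection. The horizontal terms now give \eqref{eq:identity}. For the orthogonal connection we have $\eta_i-\eta_i^\Sigma=-\ell_i^{-1}w_i$, which gives \eqref{eq:Pi}.
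\end{proof}

\begin{example}\label{ex:flat}
For $\varphi_0$ on $\R^3\times(\R^4\setminus\{0\})$ the orthogonal connection is flat, and $\ell_i=r$, $n=\d r$, $g=r^4|\d y|^2$ and $\nu=\mu=\d y_{123}$. On the slice $r=u(y)$ we have $\Pi_\Sigma=u*\d u$, and \eqref{eq:identity} reduces to the usual formula $R_\Sigma=-8u^{-5}\sum\partial_i^2u$.
\end{example}

More generally, take coordinates $(y,s)$ in which $\partial_s$ is a positive multiple of $Z$. Then $g$ is a family of metrics $g_s$ in the variables $y$, and $S=\partial_sg_s$ is positive definite. The graph $s=u(y)$ has the metric $g_{u(y)}$, whose scalar curvature is
\begin{equation}\label{eq:graph}
R(u)=-A^{\alpha\beta}(y,u)\,\partial_\alpha\partial_\beta u+B(y,u,\d u),\qquad
A^{\alpha\beta}=(\operatorname{tr}_gS)g^{\alpha\beta}-S^{\alpha\beta}.
\end{equation}
Here $A$ is positive definite. Scalar curvature is linear in the second derivatives of a metric and quadratic in the first, so $B$ is a polynomial of degree at most 2 in $\d u$.

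\subsection{Two standard tools}
We record the facts from elliptic theory and dynamics that we need.

\begin{lemma}\label{lem:pde}
Let $\Omega$ be a compact manifold, possibly with boundary, and let $s_0<s_*<s_1$. Let $Q$ be an operator of the form $-A(y,u)\nabla^2u+B(y,u,\d u)$, with $A$ positive definite, $B$ a polynomial of degree at most $2$ in $\d u$, and coefficients smooth on $\Omega\times[s_0,s_1]$. Suppose that the constant functions satisfy $Q(s_0)\leq0\leq Q(s_1)$. Then $Q(u)=0$ has a smooth solution $u:\Omega\to[s_0,s_1]$ with $u=s_*$ on $\partial\Omega$. In the interior, the derivatives of $u$ are locally bounded in terms of the local coefficients and ellipticity of $Q$.
\end{lemma}

\begin{proof}
The equation can be written in divergence form, with a lower order term of quadratic growth in $\d u$. The interior and global estimates of Ladyzhenskaya and Ural'tseva \cite[Chapter 4]{LU} bound its solutions in $C^{1,\alpha}$ in terms of their supremum, and Schauder theory bounds the higher derivatives.

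Suppose first that $Q(s_0)<0<Q(s_1)$, and join $Q$ linearly to $u\mapsto\nabla^*\nabla u+u-s_*$. By the maximum principle, no solution along this homotopy with values in $[s_0,s_1]$ attains $s_0$ or $s_1$. The Leray--Schauder degree is thus constant, and equals 1. In general, apply this to $Q(u)+\epsilon(u-s_*)$ and let $\epsilon\to0$.
\end{proof}

The next fact is well known in smooth ergodic theory (cf.~\cite{Ruelle}). We call a closed orbit \emph{repelling} if it is asymptotically stable for the backward flow.

\begin{lemma}\label{lem:repel}
Suppose that $\Lie_Zg\geq2\lambda g$ for a continuous function $\lambda$. A compactly supported ergodic probability measure $m$ for the flow of $Z$ with $\int\lambda\,\d m>0$ is carried by a repelling closed orbit.
\end{lemma}

\begin{proof}
Choose a point $x$ which is recurrent and Birkhoff generic for the backward flow. Place small transverse discs along its backward orbit at unit time intervals. The holonomy from each disc to the next is uniformly bounded in $C^2$, and its derivative at the centre has norm at most $\exp(-\int\lambda)$, the integral being over the orbit segment. The products of these bounds decay exponentially. Hence all the composite holonomies are defined on one small disc about $x$, and their Lipschitz constants tend to zero. A sufficiently late close return of $x$ then gives a contraction of this disc into itself. Its fixed point lies on a repelling closed orbit, to which $x$ converges in backward time. As $x$ is generic, this orbit carries $m$.
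\end{proof}

\section{Examples from positive scalar curvature}\label{sec:examples}

Here we prove the existence statements in Theorems \ref{thm:lcc} and \ref{thm:cone}.

\begin{proposition}\label{prop:exist}
Let $Y$ be a closed connected orientable $3$-manifold admitting positive scalar curvature. Then $Y\times\SU(2)$ is the link of an invariant closed $\GG_2$ cone. If $N$ is spin and fibres over $S^1$ with fibre $Y$, then $N\times\SU(2)$ admits an invariant locally conformally closed $\GG_2$-structure.
\end{proposition}

\begin{proof}
Let $s:N\to\R/\mathbb{Z}$ be the fibration and $V=\ker\d s$. The space of positive scalar curvature metrics on $Y$ is connected, by Bamler and Kleiner \cite{BK}. So $V$ has a metric whose fibrewise scalar curvature $R$ is positive. Let $M$ be a spin frame bundle of $V$. A mapping torus has signature zero, so $p_1(V)=p_1(N)=0$. Hence $c_2(M)=0$ and $M$ is trivial.

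A projection $TN\to V$ defines a horizontal equivariant form $a$. Let $\eta$ be a connection which restricts to the Levi-Civita connection over each fibre. By \eqref{eq:palatini}, there are horizontal forms $b$ and $e$ with
\[
Da=\d s\wedge b,\qquad a\cdot F=-\tfrac14R\,a_1\wedge a_2\wedge a_3+\d s\wedge e.
\]
For $\Lambda>0$ put $\theta=\Lambda\,\d s$ and $\varphi=\frac12\d_\theta(a\cdot\eta)$. Then $\d_\theta\varphi=0$, and by \eqref{eq:daeta}
\[
\varphi=\tfrac18R\,a_1\wedge a_2\wedge a_3+\tfrac12\theta\wedge(a\cdot\eta)-\sum a_i\wedge\eta_j\wedge\eta_k+\tfrac1{2\Lambda}\,\theta\wedge(b\cdot\eta-e).
\]
The first three terms make up the positive form in \eqref{eq:frame}, with
\[
v_i=\tau a_i,\qquad o_i=\tau^{-1/2}\eta_i,\qquad n=\tfrac12\tau^{-1/2}\theta,\qquad\tau=(R/8)^{1/3}.
\]
In the coframe $(\theta,a_i,\eta_i)$ their coefficients are independent of $\Lambda$, whereas those of the last term are $O(\Lambda^{-1})$. So $\varphi$ is positive for large $\Lambda$.

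If $a$ and $\eta$ are pulled back from $Y$, then $b=e=0$. The same computation then shows that $\frac12\d(r^3a\cdot\eta)$ is a closed $\GG_2$ cone.
\end{proof}

\section{Locally conformally closed structures}\label{sec:lcc}

In this section $N$ is closed and connected, and $\varphi$ is an invariant $\GG_2$-structure satisfying \eqref{eq:lcc}.

\subsection{Strategy}
We pass to an infinite cyclic cover, on which $\varphi$ is conformal to a closed structure. After removing the lifts of finitely many closed orbits, the flow of $Z$ makes the base into a product $Y^\circ\times\R$. On graphs over $Y^\circ$, the identity \eqref{eq:identity} gives positivity of the scalar curvature only up to a divergence, which by itself says nothing about topology. To improve this, we prescribe the scalar curvature of a graph in a tall band, making it positive except near the top. We then use \eqref{eq:identity} to bound the height of the solution independently of the band, so that it never comes near the top.

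\subsection{The Lee form}
The Lee form is determined by $\varphi$, so is invariant. Being closed, it vanishes on $E_k=\frac12[E_i,E_j]$, and therefore descends to $N$.

\begin{lemma}\label{lem:lee}
The form $\theta$ is not exact, and $\varphi(E_1,E_2,E_3)=0$. Every closed $1$-form on $N$ sufficiently $C^\infty$-close to $\theta$ is also the Lee form of an invariant locally conformally closed $\GG_2$-structure.
\end{lemma}

\begin{proof}
If $\theta$ were exact, we could rescale to make $\varphi$ closed. Then, as in \cite{PR}, the form $E_1\lrcorner\varphi=\frac12[E_2,E_3]\lrcorner\varphi$ would be exact, and so would the volume form $(E_1\lrcorner\varphi)^2\wedge\varphi$. This is impossible.

On a cover where $\theta=\d f$, the form $e^f\varphi$ is closed. The constant $e^f\varphi(E_1,E_2,E_3)$ is multiplied by a factor other than 1 by some deck transformation, so it is zero. Hence \S\ref{sec:bundles} applies to $e^f\varphi$. In particular $N$ is oriented, and
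\begin{equation}\label{eq:twisted}
\varphi=\nu+\tfrac12\d_\theta(a\cdot\eta),\qquad\d_\theta\nu=0,
\end{equation}
where $a_i=-\varphi(E_j,E_k,\cdot)$.

Fix a metric on $N$. The kernel of $\Delta_\theta=\d_\theta\d_\theta^*$ on 4-forms corresponds to functions $h$ with $\d h=h\theta$, and so is zero. For closed $\theta'$ near $\theta$, the 3-form
\[
\nu'=\nu-\d_{\theta'}^*\Delta_{\theta'}^{-1}\big((\theta'-\theta)\wedge\nu\big)
\]
is then close to $\nu$ and satisfies $\d_{\theta'}\nu'=0$. Thus $\nu'+\frac12\d_{\theta'}(a\cdot\eta)$ is positive and $\d_{\theta'}$-closed.
\end{proof}

We may therefore assume that the periods of $\theta$ form an infinite cyclic group. Let $\tilde N\to N$ be the corresponding cover, and write $\theta=\d f$ there. We use the orthogonal connection, and we let $g$, $Z$, $n$, $\mu$, $p$ and $\Pi_\Sigma$ denote the objects defined pointwise from $\varphi$ by the formulas of \S\ref{sec:bundles}, with $\Pi_\Sigma$ given by \eqref{eq:Pi}. The closed structure $e^f\varphi$ has the same slopes $p$, and its other objects are
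\[
\tilde g=e^{2f}g,\qquad e^f\mu,\qquad e^f\nu,\qquad e^f\Pi_\Sigma.
\]
By Lemma \ref{lem:expand} and compactness, there is $\kappa>0$ such that
\begin{equation}\label{eq:rate}
\Lie_Zg\geq2\big(\kappa-\theta(Z)\big)g\quad\text{on }N.
\end{equation}

\subsection{Closed orbits and dynamics}

\begin{lemma}\label{lem:orbits}
The set $\Gamma$ of closed orbits $\gamma$ of $Z$ with $\int_\gamma\theta\leq0$ is finite. Every ergodic probability measure not carried by one of them satisfies $\int\theta(Z)>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:rate} and Lemma \ref{lem:repel}, an ergodic measure with $\int\theta(Z)\leq0$ is carried by a repelling orbit in $\Gamma$. These orbits have disjoint open backward basins, so $\Gamma$ is countable.

Suppose that it is infinite, and let $m$ be a weak limit of the probability measures on distinct orbits of $\Gamma$. Then $\int\theta(Z)\,\d m\leq0$, so the ergodic decomposition shows that $m(\gamma)>0$ for some $\gamma\in\Gamma$. But $\gamma$ has an open neighbourhood meeting no other closed orbit, and this has $m$-measure zero.
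\end{proof}

Near each $\gamma\in\Gamma$ take tubular coordinates $(z,y)\in S^1\times\R^3$. After a conformal change of $\varphi$, which does not affect $\Gamma$, we have $\theta=\beta_\gamma\,\d z$ near $\gamma$ for a constant $\beta_\gamma$. We then choose $y$ so that the $\partial_{y_i}$ are $g$-orthonormal along $\gamma$ and positively oriented for $\mu$.

Let $N^\circ$ be the complement of the orbits in $\Gamma$, and $\tilde N^\circ$ its preimage in $\tilde N$. Let $\varrho$ be a smooth positive function on $N^\circ$ which equals $|y|$ near each $\gamma$. Polar coordinates in $y$ compactify $N^\circ$ to a manifold with boundary $\hat N$, to which $Z$ extends smoothly and tangent to the boundary. If $\Gamma$ is empty, then $\hat N=N$ and we take $\varrho=1$.

The proof of the next lemma follows Schwartzman's construction of cross-sections \cite{Schwartzman}.

\begin{lemma}\label{lem:time}
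There is a smooth function $h$ on $N$, vanishing near the orbits in $\Gamma$, such that $t=f+\log\varrho+h$ satisfies $C^{-1}\leq Zt\leq C$ on $\tilde N^\circ$ for some $C>0$.
\end{lemma}

\begin{proof}
The function $H=\theta(Z)+Z\log\varrho$ is smooth on $\hat N$. At the boundary point given by a unit normal vector $\omega$ we have $Z\log\varrho=\frac12(\Lie_Zg)(\omega,\omega)$, so $H\geq\kappa$ on $\partial\hat N$ by \eqref{eq:rate}. For an ergodic measure on the interior, recurrence and Birkhoff's theorem give $\int Z\log\varrho=0$, and so $\int H>0$ by Lemma \ref{lem:orbits}.

Thus $H$ has positive integral for every invariant probability measure on the compact space $\hat N$. If $\Psi_s$ is the flow, it follows that $\frac1T\int_0^TH\circ\Psi_s\,\d s$ is everywhere positive for large $T$. This average equals $H+Zh_0$, where
\[
h_0=\int_0^T\Big(1-\frac sT\Big)H\circ\Psi_s\,\d s.
\]
Let $\chi:\R\to[0,1]$ be smooth, zero on $(-\infty,-2]$ and 1 on $[-1,\infty)$. Put $h=\chi(\epsilon\log\varrho)h_0$. Then
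\[
Zt=(1-\chi)H+\chi\,(H+Zh_0)+O(\epsilon).
\]
For small $\epsilon>0$ we have $H\geq\kappa/2$ wherever $\chi\neq1$, so $Zt$ is a positive smooth function on $\hat N$.
\end{proof}

On $N^\circ$ we now rescale $Z$ so that $Zt=1$. Its flow is complete and gives a diffeomorphism
\begin{equation}\label{eq:product}
\tilde N^\circ\cong Y^\circ\times\R,\qquad Y^\circ=\{t=0\}.
\end{equation}
In particular $Y^\circ$ is connected.

\begin{proposition}\label{prop:fibre}
The class of $\theta$ is represented by a nowhere zero closed $1$-form. Hence $N$ fibres over $S^1$ with connected fibre $Y$, and $\pi_1(Y)\cong\pi_1(\tilde N)\cong\pi_1(Y^\circ)$.
\end{proposition}

\begin{proof}
We first show that $\beta_\gamma\neq0$. Otherwise $\gamma$ has infinitely many closed lifts. If $\tilde\gamma$ is one of them, a very negative level set of $t$ has a compact component surrounding $\tilde\gamma$, whose points converge to $\tilde\gamma$ in backward time. By \eqref{eq:product} this component is the whole level set, so it meets every orbit in $\tilde N^\circ$. This cannot hold for two different lifts.

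Now modify $\varrho$ in small tubes about the orbits in $\Gamma$ to a smooth positive function $\varrho'$ on $N$ which depends only on $y$ in those tubes. The form $\theta+\d\log\varrho'+\d h$ is positive on $Z$ outside the tubes, and takes the value $\beta_\gamma$ on $\partial_z$ inside them. It is therefore nowhere zero. As its periods are cyclic, it defines a fibration with connected fibre $Y$ and $\tilde N\cong Y\times\R$. Finally, removing a submanifold of codimension 3 does not change the fundamental group.
\end{proof}

By the Wang sequence of this fibration, the cohomology of $\d_{\lambda\theta}$ vanishes for all but finitely many $\lambda\in\R$. By Lemma \ref{lem:lee} we may replace $\theta$ by $\lambda\theta$ for such a $\lambda$ close to 1. This does not change $\tilde N$. Repeating the constructions above for the new structure, we may assume from now on that
\begin{equation}\label{eq:exact}
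e^f\nu=\d(e^fc)
\end{equation}
for a smooth 2-form $c$ on $N$.

\subsection{A uniform inequality}\label{ss:uniform}
Put
\[
\hat g=\varrho^{-2}g,\qquad\hat\mu=\varrho^{-3}\mu,\qquad q=\varrho p.
\]
Near $\partial\hat N$ the metric $\hat g+n^2$ has smooth, positive definite coefficients in the frame $(\partial_z,\varrho\,\partial_{y_i})$, up to the boundary. It is thus a complete metric on $N^\circ$ whose ends are asymptotically cylindrical, with $\log\varrho$ as the axial coordinate. The coefficients of $Z$, $\d t$, $\d\log\varrho$ and $\hat g$ in this frame are also smooth on $\hat N$, so these tensors have bounded derivatives of all orders. Note that $\tilde g=e^{2t-2h}\hat g$.

Consequently every point $x\in\tilde N^\circ$ is the centre of a flow box
\[
\{y\in\R^3:|y|<2\}\times\big(t(x)-2,\,t(x)+2\big),\qquad Z=\partial_t,
\]
in which $e^{-2t}\tilde g$ and $e^{-2t}\partial_t\tilde g$ are uniformly positive definite, with uniformly bounded derivatives. In these boxes the operator $e^{2u}R(u)$ of \eqref{eq:graph} is uniformly elliptic, with uniformly bounded coefficients. All of these bounds are independent of $x$.

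Below, $R_\Sigma$ and $\vol_\Sigma$ refer to $\tilde g$, whereas norms on a slice are taken with respect to $\hat g$. A form which is bounded for $\hat g+n^2$ restricts to a form of norm $O(1+|q|)$ on a slice.

\begin{proposition}\label{prop:uniform}
There are $\delta,C>0$ such that every slice $\Sigma\subset\tilde N^\circ$ carries a $2$-form $\Theta$, depending smoothly on the point and the tangent plane, with
\begin{equation}\label{eq:uniform}
\tfrac18R_\Sigma\vol_\Sigma+\d\Theta\geq\delta e^t(1+|q|^2)\hat\mu,\qquad|\Theta|\leq Ce^t(1+|q|).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Theta_0=e^f(c+\Pi_\Sigma)$. Since $e^f=e^{t-h}\varrho^{-1}$, Proposition \ref{prop:identity} and \eqref{eq:exact} give
\begin{equation}\label{eq:degenerate}
\tfrac18R_\Sigma\vol_\Sigma+\d\Theta_0=e^{t-h}(\varrho^2+|q|^2)\hat\mu.
\end{equation}
Near $\gamma$ every term of $c$ contains some $\d y_i$, so $\varrho^{-1}c$ is bounded. By \eqref{eq:Pi}, $|\varrho^{-1}\Pi_\Sigma|\leq C|q|$. So $\Theta_0$ satisfies the second bound, and we are done if $\Gamma$ is empty.

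Otherwise \eqref{eq:degenerate} degenerates on the ends, and we correct it by the term used to prove Hardy's inequality. Let $\sigma'$ be a 2-form on $N^\circ$ which, near each $\gamma$, is the solid angle form $\sigma$ in the variables $y$. Both $\sigma'$ and $\d\sigma'$ are bounded. Near $\gamma$,
\[
\d(e^t\sigma')=e^t\big(\varrho^{-3}\d y_{123}+\beta_\gamma\,\d z\wedge\sigma\big).
\]
On a slice, $|\d z|=O(\varrho+|q|)$. Modulo $\d z$, the form $\varrho^{-3}\d y_{123}$ is a uniformly positive multiple of $\hat\mu$. Hence there are $\varrho_0,\delta_0>0$ such that
\[
\d(e^t\sigma')\geq e^t(\delta_0-C|q|)\hat\mu\quad\text{on }\Sigma\cap\{\varrho\leq\varrho_0\}.
\]
Everywhere we have $|\d(e^t\sigma')|\leq Ce^t(1+|q|)$.

Take $\Theta=\Theta_0+\epsilon e^t\sigma'$. The left-hand side of the first inequality in \eqref{eq:uniform}, divided by $e^t\hat\mu$, is at least
\begin{align*}
&e^{-h}|q|^2+\epsilon\delta_0-C\epsilon|q| &&\text{where }\varrho\leq\varrho_0,\\
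&e^{-h}(\varrho_0^2+|q|^2)-C\epsilon(1+|q|)&&\text{where }\varrho\geq\varrho_0.
\end{align*}
For small $\epsilon>0$ both exceed a positive multiple of $1+|q|^2$.
\end{proof}

\subsection{A slice of positive scalar curvature}

\begin{theorem}\label{thm:slice}
There is a bounded smooth function $u$ on $Y^\circ$ whose graph, with the metric $\tilde g$, is complete, of bounded geometry, and of uniformly positive scalar curvature.
\end{theorem}

\begin{proof}
Choose $K>1$ larger than the supremum of $e^{2t}|R_\Sigma|$ over all level sets $\Sigma$ of $t$. For $\epsilon\in(0,1)$ and $\Lambda>3$, to be fixed below, let $\zeta:[0,\Lambda]\to[-K,K]$ be smooth and non-increasing with
\[
\zeta(0)=K,\qquad\zeta=\epsilon\ \text{ on }[1,\Lambda-1],\qquad\zeta(\Lambda)=-K.
\]
Lemma \ref{lem:pde} applies to the equation
\begin{equation}\label{eq:prescribed}
R(u)-e^{-2u}\zeta(u)=0
\end{equation}
with $(s_0,s_*,s_1)=(0,1,\Lambda)$ on any compact smooth domain in $Y^\circ$. Exhausting $Y^\circ$ and using the interior estimates, we obtain a solution $u:Y^\circ\to[0,\Lambda]$ with bounded derivatives of all orders. Its graph $\Sigma$ is complete and has bounded geometry. It suffices to show, for a suitable $\epsilon$, that $\bar u=\sup u$ is bounded independently of $\Lambda$. For then $u\leq\Lambda-1$ when $\Lambda$ is large, and $R_\Sigma\geq\epsilon e^{-2\Lambda}$.

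In what follows the constants are independent of $\Lambda$. Fix $x_0\in\Sigma$ with $t(x_0)>\bar u-\frac12$.

\emph{Step 1: an integral bound.} For $\alpha>0$ define
\[
\Xi=\exp\Big(-\alpha\sqrt{1+\big(\log\varrho-\log\varrho(x_0)\big)^2}\,\Big).
\]
On $\Sigma$ we have $|\d\Xi|\leq C\alpha(1+|q|)\Xi$. The ends of $N^\circ$ are cylindrical, so the integral of $\Xi$ over $N^\circ$ is bounded in terms of $\alpha$, independently of $x_0$. The band $\{0\leq t\leq1\}$ covers $N^\circ$ a bounded number of times, and the flow distorts $\Xi$ and $\hat\mu$ boundedly in unit time. Therefore
\begin{equation}\label{eq:low}
\int_{\Sigma\cap\{t\leq1\}}\Xi\,\hat\mu\leq C\int_{Y^\circ}\Xi\,\hat\mu\leq C(\alpha).
\end{equation}
In the same way $\Xi$ is integrable on all of $\Sigma$. As $\Sigma$ is complete and $\Theta$ and $\d\Theta$ are bounded on it, $\int_\Sigma\d(\Xi\Theta)=0$.

Multiply \eqref{eq:uniform} by $\Xi$ and integrate by parts. We have $|\d\Xi\wedge\Theta|\leq C\alpha\,\Xi e^t(1+|q|)^2$, so we can fix $\alpha$ small enough that
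\[
\frac18\int_\Sigma\Xi R_\Sigma\vol_\Sigma\geq\frac\delta2\int_\Sigma\Xi e^t\hat\mu.
\]
On the other hand $\vol_\Sigma\leq Ce^{3t}\hat\mu$, so \eqref{eq:prescribed} gives
\[
\frac18\int_\Sigma\Xi R_\Sigma\vol_\Sigma\leq C\epsilon\int_\Sigma\Xi e^t\hat\mu+CK\int_{\Sigma\cap\{t\leq1\}}\Xi\,\hat\mu.
\]
Fix $\epsilon$ with $C\epsilon\leq\delta/4$. By \eqref{eq:low}, we conclude that
\begin{equation}\label{eq:integral}
\int_\Sigma\Xi e^t\hat\mu\leq C.
\end{equation}

\emph{Step 2: a pointwise bound.} Work in the flow box centred at $x_0$, and put $w=u-\bar u\leq0$. Where $w>-1$ the graph lies in the box, and \eqref{eq:prescribed} implies that
\[
\hat A^{\alpha\beta}\partial_\alpha\partial_\beta w\geq-C(1+|\partial w|^2),
\]
with $\hat A=e^{2u}A$ uniformly elliptic. For a large uniform constant $\lambda$ we deduce that $\hat A^{\alpha\beta}\partial_\alpha\partial_\beta e^{\lambda w}\geq-C$ on this set. Consider
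\[
W=e^{\lambda w}-e^{-\lambda}-|y|^2,\qquad U=\{W>0\}.
\]
Then $U\subset\{|y|<1,\ w>-1\}$, and $\hat A^{\alpha\beta}\partial_\alpha\partial_\beta W\geq-C$ on $U$. The Alexandrov maximum principle \cite[Theorem 9.1]{GT} gives
\[
e^{-\lambda/2}-e^{-\lambda}\leq W(0)\leq C|U|^{1/3},
\]
so the measure of $U$ is uniformly positive. On the graph over $U$ we have $t>\bar u-1$, and $\Xi$ is uniformly positive. Hence \eqref{eq:integral} yields $e^{\bar u}\leq C$, as required.
\end{proof}

\subsection{The classification}
We can now assemble the proofs of the first two theorems.

\begin{proof}[Proof of Theorem \ref{thm:lcc}]
The conditions are sufficient by Proposition \ref{prop:exist}. Conversely, suppose that an invariant structure exists. By Proposition \ref{prop:fibre}, $N$ fibres over $S^1$ with closed oriented fibre $Y$. The form $a$ identifies $TN/\R Z$ with the adjoint bundle of $M$. Therefore $w_2(N)=0$ and $-4c_2(M)=p_1(N)$, which vanishes since a mapping torus has signature zero. So $N$ is spin and the bundle is trivial.

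Bessi\`eres, Besson and Maillot \cite[Theorem 1.1]{BBM} proved that a connected orientable 3-manifold with a complete metric of bounded geometry and uniformly positive scalar curvature is a possibly infinite connected sum of spherical space forms and copies of $S^1\times S^2$. By Theorem \ref{thm:slice} this applies to $Y^\circ$. Hence $\pi_1(Y)\cong\pi_1(Y^\circ)$ is a free product of finite groups and a free group. By Kurosh's theorem its torsion-free subgroups are free, so no prime summand of $Y$ is aspherical. Each prime summand is thus $S^1\times S^2$ or has finite fundamental group, in which case it is a spherical space form by Perelman's theorem \cite{MT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Existence is again Proposition \ref{prop:exist}. If $\varphi$ is an invariant closed $\GG_2$ cone, then $r^{-3}\varphi$ descends to $S^1\times L$ and satisfies \eqref{eq:lcc} with $\theta=3\,\d\log r$. Here $N=S^1\times Y$, so $Y$ is orientable. The periods of $\theta$ are already cyclic, and $\tilde N=\R\times Y$. The previous proof shows that $\pi_1(\tilde N)=\pi_1(Y)$ is a free product of finite groups and a free group, and we conclude as before.
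\end{proof}

\begin{remark}
For any metric on any closed orientable $Y$, the form $\frac12\d(r^3a\cdot\eta)$ of \S\ref{sec:examples} is closed and homogeneous, and the associated tensor $g$ is expanded by $\partial_r$. So the restriction on $Y$ cannot be detected from the dynamics of $Z$ alone.
\end{remark}

\section{Boundary values and the positive mass theorem}\label{sec:boundary}

We now prove Theorem \ref{thm:boundary}. This time we look for a scalar-flat slice.

\subsection{The boundary data}
Given $y\neq0$, choose the coframe \eqref{eq:frame} for $\varphi_0$ so that $\sigma=|y|^{-2}v_2\wedge v_3$. For $\lambda\in\R$ put
\[
n'=n+\lambda v_1,\qquad o_1'=o_1,\qquad o_2'=o_2+\lambda v_3,\qquad o_3'=o_3-\lambda v_2.
\]
Direct expansion gives
\[
\varphi_0+2\lambda\,n\wedge v_2\wedge v_3=(1-\lambda^2)\mu-\sum v_i\wedge(n'\wedge o_i'+o_j'\wedge o_k'),
\]
which is positive when $|\lambda|<1$. Since $n=\d r$, the form $\varphi_\xi$ is positive wherever $|\xi'|<2|y|^2$, and it equals $\varphi_0$ near $r=1$ and $r=5$. So it is a closed $\GG_2$-structure near $\partial X$.

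Let $\chi(|y|)$ be a cut-off function equal to 1 near $|y|=1$ and supported where $2|y|^2>\max|\xi'|$. Then $\varphi_0+\d(\chi\xi\sigma)$ is an invariant closed extension over $X$, and $\varphi_0+\chi\,\d(\xi\sigma)$ is an invariant positive one.

\subsection{The topology of a filling}
Suppose, for a contradiction, that $(M,\varphi)$ is a filling as in Theorem \ref{thm:boundary}. We may take it to be connected. Since $\varphi(E_1,E_2,E_3)$ vanishes near the boundary, it vanishes everywhere and \S\ref{sec:bundles} applies. The form $\d(\xi\sigma)$ is pulled back from the base, so $a$ and $g$ are those of Example \ref{ex:flat} near $\partial N$. In particular $Z$ is a positive multiple of $\partial_r$ there.

\begin{lemma}\label{lem:box}
There is a diffeomorphism $N\cong\{|y|\leq1\}\times[1,5]$ under which $Z$ is a positive multiple of $\partial_s$, the faces $r=1,5$ are $s=1,5$, and $(y,s)=(y,r)$ on the bottom face and near the side $|y|=1$.
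\end{lemma}

\begin{proof}
Suppose that an orbit starting on the bottom face never reaches the top. Its $\omega$-limit set is a compact invariant subset of the interior, and so supports an ergodic measure. By Lemmas \ref{lem:expand} and \ref{lem:repel}, this set contains a repelling closed orbit. Our orbit then enters a small backward invariant neighbourhood of that closed orbit, which is impossible as it started on the boundary.

So every orbit from the bottom face reaches the top. The union of these orbits is open and compact, and hence is all of $N$. Reparametrising them gives the diffeomorphism.
\end{proof}

\subsection{A scalar-flat slice}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
Using Lemma \ref{lem:box}, extend $g$ to $\R^3\times[1,5]$ by $s^4|\d y|^2$ for $|y|\geq1$. The levels $s=1$ and $s=5$ are flat. By Lemma \ref{lem:pde}, for each integer $j\geq2$ there is a solution of $R(u_j)=0$ on $\{|y|\leq j\}$ with $1\leq u_j\leq5$ and boundary value 3. On $\{1\leq|y|\leq j\}$ the function $u_j$ is harmonic, so $|u_j-3|\leq2/|y|$ there. A subsequence converges to a smooth solution of $R(u)=0$ on $\R^3$, harmonic for $|y|\geq1$, with
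\[
u=3+\frac m{|y|}+O(|y|^{-2}).
\]
Its graph is a complete, scalar-flat, asymptotically flat 3-manifold whose mass is a positive multiple of $m$. The positive mass theorem \cite{SY} gives $m\geq0$.

Let $\Sigma\subset N$ be the graph of $u$ over $\{|y|\leq1\}$. We apply Proposition \ref{prop:identity} with a connection which agrees near $\partial N$ with the flat connection of Example \ref{ex:flat}. Near $\partial N$ we then have $\nu=\d y_{123}+\d(\xi\sigma)$. Near $\partial\Sigma$ we have $\Pi_\Sigma=u*\d u$, because $\Pi_\Sigma$ depends only on $a$, the connection and the slice. The form $\nu$ is closed, and $\Sigma$ is homologous, relative to its boundary, to the bottom face together with part of the side. Hence
\[
\int_\Sigma\nu=\int_{S^2}\big(\tfrac13+\xi(u)\big)\sigma.
\]
Write $u'$ for the outward radial derivative of $u$ on $S^2=\{|y|=1\}$. Integrating \eqref{eq:identity} over $\Sigma$ gives
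\begin{equation}\label{eq:flux}
0<\int_{S^2}\big(\tfrac13+\xi(u)+uu'\big)\sigma.
\end{equation}

Now $w=u-3$ is harmonic outside the unit ball and decays at infinity. The radial derivative multiplies its spherical harmonic of degree $l$ by $-(l+1)$. Therefore
\[
\int_{S^2}uu'\,\sigma=3\int_{S^2}w'\sigma+\int_{S^2}ww'\sigma\leq-12\pi m-\int_{S^2}w^2\sigma\leq-\int_{S^2}(u-3)^2\sigma.
\]
By \eqref{eq:xi}, the right-hand side of \eqref{eq:flux} is at most zero. This contradiction completes the proof.
\end{proof}

\begin{remark}
The forms $\varphi_\xi$ and $\varphi_0$ induce the same tensor $g$ and the same flow lines near the boundary, so the obstruction is again invisible to Lemma \ref{lem:expand}. What has changed is the flux $4\pi(\frac13+\xi(r))$ through discs with the same boundaries as the flat associative discs $\{|y|\leq1\}\times\{\mathrm{pt}\}$. By \eqref{eq:xi} this flux is not positive at $r=3$. That would obviously be impossible if one knew that a filling contained associative discs with those boundaries. The positive mass theorem takes the place of such an existence statement.
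\end{remark}

\begin{thebibliography}{99}
\bibitem{BK} R.H.~Bamler and B.~Kleiner, \textit{Ricci flow and contractibility of spaces of metrics}, arXiv:1909.08710.
\bibitem{BR} G.~Bazzoni and A.~Raffero, \textit{Special types of locally conformal closed $\GG_2$-structures}, arXiv:1810.10991.
\bibitem{BBM} L.~Bessi\`eres, G.~Besson and S.~Maillot, \textit{Ricci flow on open 3-manifolds and positive scalar curvature}, Geom.~Topol.~{\bf 15} (2011), 927--975.
\bibitem{Bryant} R.L.~Bryant, \textit{Some remarks on $\GG_2$-structures}, Proceedings of G\"okova Geometry-Topology Conference 2005, 75--109, G\"okova, 2006.
\bibitem{BS} R.L.~Bryant and S.M.~Salamon, \textit{On the construction of some complete metrics with exceptional holonomy}, Duke Math.~J.~{\bf 58} (1989), 829--850.
\bibitem{Chihara} R.~Chihara, \textit{$\GG_2$-manifolds and the ADM formalism}, arXiv:1806.00454.
\bibitem{CN} D.~Crowley and J.~Nordstr\"om, \textit{New invariants of $\GG_2$-structures}, Geom.~Topol.~{\bf 19} (2015), 2949--2992.
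\bibitem{Donaldson} S.K.~Donaldson, \textit{Remarks on $\GG_2$-manifolds with boundary}, arXiv:1802.09694.
\bibitem{FFR} M.~Fern\'andez, A.~Fino and A.~Raffero, \textit{Locally conformal calibrated $\GG_2$-manifolds}, arXiv:1504.04508.
\bibitem{FF} A.~Fino and U.~Fowdar, \textit{Strong $\GG_2$-structures with torsion: a survey and new examples}, arXiv:2611.04460.
\bibitem{GT} D.~Gilbarg and N.S.~Trudinger, \textit{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.
\bibitem{GL} M.~Gromov and H.B.~Lawson, \textit{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ.~Math.~IH\'ES {\bf 58} (1983), 83--196.
\bibitem{HL} R.~Harvey and H.B.~Lawson, \textit{Calibrated geometries}, Acta Math.~{\bf 148} (1982), 47--157.
\bibitem{HN} M.~Haskins and J.~Nordstr\"om, \textit{Cohomogeneity-one solitons in Laplacian flow: local, smoothly-closing and steady solitons}, arXiv:2112.09095.
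\bibitem{HKS} Y.~Herfray, K.~Krasnov and C.~Scarinci, \textit{6D interpretation of 3D gravity}, arXiv:1605.07510.
\bibitem{IPP} S.~Ivanov, M.~Parton and P.~Piccinni, \textit{Locally conformal parallel $\GG_2$ and $\mathrm{Spin}(7)$ manifolds}, Math.~Res.~Lett.~{\bf 13} (2006), 167--177.
\bibitem{KL} A.~Kennon and J.D.~Lotay, \textit{Geometric flows of $\GG_2$-structures on 3-Sasakian 7-manifolds}, arXiv:2210.12962.
\bibitem{LU} O.A.~Ladyzhenskaya and N.N.~Ural'tseva, \textit{Linear and quasilinear elliptic equations}, Academic Press, New York, 1968.
\bibitem{MT} J.~Morgan and G.~Tian, \textit{Ricci flow and the Poincar\'e conjecture}, Clay Mathematics Monographs 3, Amer.~Math.~Soc., Providence, 2007.
\bibitem{PR} F.~Podest\`a and A.~Raffero, \textit{On the automorphism group of a closed $\GG_2$-structure}, Q.~J.~Math.~{\bf 70} (2019), 195--200.
\bibitem{Ruelle} D.~Ruelle, \textit{Ergodic theory of differentiable dynamical systems}, Publ.~Math.~IH\'ES {\bf 50} (1979), 27--58.
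\bibitem{SY} R.~Schoen and S.-T.~Yau, \textit{On the proof of the positive mass conjecture in general relativity}, Comm.~Math.~Phys.~{\bf 65} (1979), 45--76.
\bibitem{Schwartzman} S.~Schwartzman, \textit{Asymptotic cycles}, Ann.~of Math.~{\bf 66} (1957), 270--284.
\end{thebibliography}

\end{document}
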